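\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}

\begin{document}
\title[Ruijsenaars-van Diejen equation and exceptional curves]
{Ruijsenaars-van Diejen equation and exceptional curves of the initial-value space of type $E^{(1)}_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all points of the initial-value space at which the Lax equation of the $q$-Painlev\'e or elliptic Painlev\'e equation of type $E^{(1)}_8$ is gauge equivalent, as a symmetric difference equation, to a Ruijsenaars-van Diejen eigenvalue equation. They are the points of the exceptional curves, which are in general infinite in number, and of an explicit union of $(-2)$-curves which occurs only for resonant parameters. We find the operator on every exceptional curve. The shift is assumed to have infinite order, but the other parameters need not be generic.
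\end{abstract}
\maketitle

\section{Introduction}
The scalar linear equation whose deformation produces a Painlev\'e equation has an apparent singularity. When this merges with a genuine singularity, an equation with one accessory parameter remains. For the sixth Painlev\'e equation it is Heun's equation (see \cite{DK}). For discrete Painlev\'e equations its place is taken by the eigenvalue equation of the Ruijsenaars-van Diejen operator \cite{vD}, or of one of its degenerations.

Takemura \cite{Tak} found such reductions for the types $D^{(1)}_5$, $E^{(1)}_6$ and $E^{(1)}_7$. Noumi, Ruijsenaars and Yamada \cite{NRY} obtained the non-degenerate operator from the elliptic Lax equation by giving a special value to one coordinate. Sasaki, Takagi and Takemura \cite{STT} brought in Sakai's initial-value space \cite{Sak}, the blow-up $X$ of $\PP^1\times\PP^1$ at eight points. They showed that reductions occur on the eight curves $E_j$ created by the blow-up. For the $q$-Painlev\'e equation of type $E^{(1)}_8$ they obtained in this way the first degeneration of the operator \cite[Theorems 3.1 and 3.2]{STT}.

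These are sufficient conditions, and in type $E^{(1)}_8$ they concern only the sixteen curves which make up the singular fibres of one projection $X\to\PP^1$. Here we give a necessary and sufficient condition, in the $q$-case and the elliptic case at once.

For general parameters, the exceptional curves of $X$, that is, the smooth rational curves of self-intersection $-1$, are labelled by the translate
\[
\Lambda=\{n\in\Z^8\cup(\Z+\tfrac12)^8 \mid n_1+\dots+n_8\text{ is odd}\}
\]
of the $E_8$ lattice. The curve with label $n$ has degree $|n|^2-1$ over $\PP^1$, and the sixteen curves above correspond to the unit vectors. We prove that on each of these curves the Lax equation with parameters $u_j$ reduces to the Ruijsenaars-van Diejen equation with parameters $q^{n_j}u_j$, and that the eigenvalue is a coordinate on the curve. For example, $n=(1,0,\dots,0)$ gives the shift $u_1\to qu_1$ of \cite{STT}, and $n=(0,\dots,0,-1)$ gives the shift of \cite{NRY}. We also prove that no reduction exists at any other point. For special parameters one has to add to the exceptional curves a set $\Sigma$, which consists of some of the $(-2)$-curves. It is exactly the locus where the number of singular points can be lowered from eight to at most six. The full statement is Theorem \ref{thm:main}. We do not treat the types $D^{(1)}_5$, $E^{(1)}_6$ and $E^{(1)}_7$.

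The method owes much to Rains \cite{R1,R2}. He described symmetric difference equations by maps of vector bundles, interpreted modifications of the bundles as isomonodromy transformations, and identified the two-dimensional moduli spaces with rational surfaces. We use the divisor on which a bundle jumps, as in the $\tau$-function of Arinkin and Borodin \cite{AB}. The labelling of $\tau$-functions by exceptional classes is reviewed in \cite{KNY}. For $q$-Painlev\'e VI, Desiraju and Roffelsen \cite{DR} relate four exceptional lines to zeros of $\tau$-functions.

In section \ref{sec:set} we recall the equations and the surface and state the theorem. Section \ref{sec:mod} describes gauge transformations by elementary moves, and section \ref{sec:fam} applies the moves over the whole of $X$. The theorem is proved in section \ref{sec:proof}.

\section{Lax equation, Ruijsenaars-van Diejen operator and initial-value space}\label{sec:set}

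Let $|p|<1$ and $[z]=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z)$. The $q$-case is $p=0$, where $[z]=1-z$ and $p^\Z$ means $\{1\}$. The non-zero parameters $q,k,\ell,u_1,\dots,u_8$ are subject to
\begin{equation}\label{eq:par}
k^2\ell^2=q\,u_1\cdots u_8,\qquad \ell/k\notin p^\Z,\qquad q^r\notin p^\Z\quad(r=1,2,\dots).
\end{equation}
The second condition is needed to define the coordinates on $\PP^1\times\PP^1$. We fix a square root $q^{1/2}$.

Set $C^\circ=\C^*/p^\Z$. Let $C=C^\circ$ if $p\ne0$, and let $C$ be $\PP^1$ with $0$ and $\infty$ glued to a node if $p=0$. Conditions at the node are void for $p\ne0$. Set $k_0=k/q$ and $k_1=k$, and for $i=0,1$ set
\[
s_i(z)=k_i/z,\qquad \phi^{(i)}=\phi\circ s_i,\qquad d_i(z)=z^{-1}[z^2/k_i].
\]
Let $\pi_i:C\to\PP^1$ be the quotient by $s_i$. Let $K$ be the function field of $C$, and $K_i$ the subfield fixed by $s_i$.

For $p\ne0$, let $\Theta_r(a)$ be the space of holomorphic functions on $\C^*$ with $\phi(pz)=a(pz^2)^{-r}\phi(z)$. For $p=0$, it is the space of Laurent polynomials $\sum_{|j|\le r}\phi_jz^j$ with $\phi_{-r}=a\phi_r$. It is the space of sections of the line bundle $(2r,a)\in\Z\times C^\circ=\operatorname{Pic}C$. The $s_i$-invariant elements of $\Theta_r(k_i^r)$ are the pull-backs by $\pi_i$ of the forms of degree $r$. The anti-invariant elements are $d_i$ times the forms of degree $r-2$.

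\subsection{The Lax equation}
Set $U=U_u=z^{-4}\prod_{j=1}^8[z/u_j]$. For general $F\in\Theta_1(k)$ and $G\in\Theta_1(\ell)$, the Lax equation is
\begin{align}
&\frac{U}{d_1F}\Bigl\{y(z/q)-\frac{G^{(1)}}{G}y(z)\Bigr\}
-\Bigl(\frac{U}{d_1F}\Bigr)^{(0)}\Bigl\{y(qz)-\Bigl(\frac{G^{(1)}}{G}\Bigr)^{(0)}y(z)\Bigr\}\label{eq:Lax}\\
&\qquad-\frac{d_0\overline F}{GG^{(0)}}\,y(z)=0 .\nonumber
\end{align}
Here $\overline F$ is the unique element of $\Theta_1(k_0)$ for which the coefficient of $y(z)$ is regular at the zeros of $G$. The equation depends only on the point $(F,G)$ of $\PP(\Theta_1(k))\times\PP(\Theta_1(\ell))=\PP^1\times\PP^1$.

For $p=0$, put $(h_1,h_2)=(k,\ell)$, $F=f-z-k/z$ and $G=g-z-\ell/z$. Then Eq.~(\ref{eq:Lax}) is Yamada's equation \cite[(3.2)]{STT} with $z$ replaced by $qz$; the cancellation of poles is \cite[Proposition 3.1]{Y1}. For $p\neq0$ it is the equation of \cite{Y2} used in \cite{NRY}, after the scalar gauge transformation which collects the eight factors in $U$.

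\subsection{The Ruijsenaars-van Diejen operator}
Let $v_1,\dots,v_8,m\in\C^*$ satisfy $k_0^2m^2=v_1\cdots v_8$. Take a general $G\in\Theta_1(m)$, and set $\Psi=U_v/(d_0d_1)$ and $\Phi=\Psi G^{(1)}/G\in K$. Let $W\in K_0$ be regular at the zeros of $GG^{(0)}$ and such that $W+\Phi+\Phi^{(0)}$ is regular everywhere else. This fixes $W$ up to an additive constant, and it does not depend on $G$ (see Lemma \ref{lem:heun}). We call
\begin{equation}\label{eq:RvD}
\Psi(z)y(z/q)+\Psi^{(0)}(z)y(qz)+W(z)y(z)=Ey(z)
\end{equation}
the Ruijsenaars-van Diejen equation with parameters $(v,m)$.

Comparison of polar parts identifies it with the usual forms. For $p=0$, put $z=k_0^{1/2}x$, $v_j=k^{1/2}\tilde v_j$ and $(\tilde v_1\cdots\tilde v_8)^{1/2}=m/(qk)$. Up to a constant factor we get \cite[(3.9)]{STT} with parameters $\tilde v_j$. For $p\neq0$, rescale $z$ so that $k=q$, and in the notation of \cite{NRY} put
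\[
z=e^{2irx},\qquad v_{\mu+1}=p^{-1/2}q^{1/2}e^{-2r\gamma_\mu},\qquad m=p^{-2}q^2e^{-r\sum_\mu\gamma_\mu}.
\]
The coefficients of van Diejen's operator are then $V=q^2(z^2/q)^3\Psi$ and $V_{\rm b}=q^2W+\text{const}$. A scalar gauge transformation removes $(z^2/q)^3$.

\subsection{The initial-value space}
The pairs $(F,G)$ with a common zero form a curve $D_0\cong C$ of bidegree $(2,2)$. Let $X$ be obtained by blowing up the points $u_1,\dots,u_8$ successively on $D_0$ and its strict transforms, and let $D\subset X$ be the last strict transform. The initial-value space is $X\setminus D$. We shall see in \S\ref{sec:family} that Eq.~(\ref{eq:Lax}) extends holomorphically to all of it.

Let $H_1$ and $H_2$ be the classes of the lines on which $F$, respectively $G$, is fixed, and let $E_j$ be the total exceptional classes. Then $D=2H_1+2H_2-\sum E_j$ is anticanonical. The classes $H_1,H_2,E_j,D$ restrict to $D$ as $(2,k),(2,\ell),(1,u_j),(0,q)$. Set
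\[
\omega_j=E_j-\tfrac12H_1,\qquad e(n)=\tfrac12H_1+\sum_{j=1}^8n_j\omega_j+\tfrac12(|n|^2-1)D\quad(n\in\Lambda).
\]
We call $\pm\omega_i\pm\omega_j+rD$ $(i\ne j,\ r\in\Z)$ the \emph{even roots}. Let $\Sigma$ be the union of the supports of the effective divisors which are disjoint from $D$ and whose class is an even root. It is empty unless $u_i/u_j$ or $u_iu_j/k$ lies in $p^\Z q^\Z$ for some $i\ne j$.

\begin{lemma}\label{lem:pic}
(i) The irreducible curves disjoint from $D$ are $(-2)$-curves, and their classes are linearly independent. An effective divisor whose class restricts trivially to $D$ is a sum of them.\\
(ii) The classes $e$ with $e^2=-1$ and $e\cdot D=1$ are the $e(n)$, $n\in\Lambda$.\\
(iii) If such an $e$ has non-negative intersection with all $(-2)$-curves, it is the class of an exceptional curve.
\end{lemma}
\begin{proof}
(i) The lattice $D^\perp$ is negative semidefinite with radical $\Z D$, and no non-zero multiple of $D$ restricts trivially. So the kernel of the restriction is negative definite. With adjunction this gives the first statement. An effective divisor in $D^\perp$ is $rD$ plus curves disjoint from $D$, and a trivial restriction forces $r=0$.

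(ii) Modulo $D$, the coefficient of $H_2$ in $e$ is $0$ or $1$. Since $H_2=H_1+\frac12(D+\sum\omega_j)$, the condition $e\cdot D=1$ says that $e=e(n)+rD$ with $n\in\Lambda$. Then $e^2=2r-1$.

(iii) By Riemann-Roch, $e$ is effective. Some component $\Gamma$ has $e\cdot\Gamma<0$. Then $\Gamma^2<0$, and $\Gamma$ is exceptional by adjunction and the hypothesis. As $e-\Gamma\in D^\perp$ and $(e-\Gamma)^2\ge0$, we have $e=\Gamma+rD$, and $r=0$.
\end{proof}

\subsection{Gauge transformations and the main theorem}
Let $B=(c,c')$ be a $2\times2$ matrix of functions with $c\wedge c'\ne0$. Consider the problem
\[
Y=ZB,\qquad Y^{(0)}=Y,\qquad Z^{(1)}=Z
\]
for row vectors $Y,Z$. It gives $Y(z/q)=Y(z)B^{-1}B^{(1)}$. If $c\wedge c^{(1)}\ne0$, write $c'=bc+ac^{(1)}$. Let $y$ be the first entry of $Y$. The second entry is $by(z)+ay(z/q)$, and its invariance under $s_0$ reads
\begin{equation}\label{eq:scalar}
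a\,y(z/q)-a^{(0)}y(qz)+(b-b^{(0)})y(z)=0,\quad
a=\frac{c\wedge c'}{c\wedge c^{(1)}},\quad b=\frac{c'\wedge c^{(1)}}{c\wedge c^{(1)}}.
\end{equation}
Both Eq.~(\ref{eq:Lax}) and Eq.~(\ref{eq:RvD}) arise in this way (\S\ref{sec:family} and Lemma \ref{lem:heun}). We regard their matrices as elements of $GL_2(K)$ by choosing rational frames of the bundles involved.

Two matrices are \emph{equivalent} if
\[
B'=\rho\,g_1Bg_0,\qquad \rho\in K^*,\quad g_i\in GL_2(K_i).
\]
This is the general gauge transformation of $Y$, including a scalar gauge factor, which respects the symmetry. One may also take $Z$ as the unknown. The \emph{reflection} $z\mapsto kq^{-1/2}/z$ exchanges $s_0$ and $s_1$, and together with transposition of $B$ it gives a problem of the same form for $Z(q^{1/2}z)$. We say that one equation \emph{reduces} to another if their matrices are equivalent, directly or after the reflection. Proposition \ref{prop:nonsym} shows that, under a mild condition, nothing is gained by gauge transformations which ignore the symmetry.

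\begin{theorem}\label{thm:main}
Assume Eq.~(\ref{eq:par}).\\
(i) The Lax equation at $P\in X\setminus D$ reduces to a Ruijsenaars-van Diejen equation, with some parameters and some eigenvalue, if and only if $P$ lies on an exceptional curve of $X$ or on $\Sigma$.\\
(ii) Let $\Gamma$ be an exceptional curve of class $e(n)$. There is an isomorphism $E:\Gamma\setminus D\to\C$ such that, at every $P\in\Gamma\setminus(D\cup\Sigma)$, the Lax equation reduces to Eq.~(\ref{eq:RvD}) with eigenvalue $E(P)$ and
\begin{equation}\label{eq:vm}
v_j=q^{n_j}u_j,\qquad m=q^{(n_1+\dots+n_8+1)/2}\,\ell .
\end{equation}
\end{theorem}

\section{On gauge transformations of symmetric difference equations}\label{sec:mod}

\subsection{Models and moves}
A \emph{model} consists of rank two bundles $V_0,V_1$ on $\PP^1$, a line bundle $\LL$ on $C$, and a section $B$ of $\pi_0^*V_0\otimes\pi_1^*V_1\otimes\LL$ whose determinant vanishes neither identically nor at the node. Frames of $V_0$ index the columns of $B$, and frames of $V_1$ index the rows. Rational frames give a matrix in $GL_2(K)$, well defined up to equivalence. We identify isomorphic models, and we allow $(V_i,\LL)$ to be replaced by $(V_i(1),\LL\otimes\pi_i^*\OO(-1))$.

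The zeros of $\det B$ are the \emph{points} of the model. Their number is $N=2(\deg V_0+\deg V_1+\deg\LL)$. The model is \emph{primitive} if $B$ is nowhere zero.

Let $x$ be a point with $B(x)\ne0$. Then $B(x)$ has rank one and defines a line in the fibre of $V_i$ at $\pi_i(x)$. The \emph{move of type $i$} at $x$ replaces $V_i$ by the sheaf of sections whose value lies in this line, and $\LL$ by $\LL(s_ix)$. For $i=0$, in a frame with $c(x)=0$, it is
\begin{equation}\label{eq:move}
(c,c')\longmapsto(c/\theta_x,\ \theta_{s_0x}\,c'),
\end{equation}
where $\theta_x$ is the canonical section of $\OO(x)$. For $i=1$ it is the same operation on rows. A move gives an equivalent model, lowers $\deg V_i$ by one, and replaces the point $x$ by $s_ix$. If the result is primitive, the move of type $i$ at $s_ix$ undoes it.

Number the points. A \emph{word} $w$ is a finite sequence of instructions ``apply the move of type $i$ to the $j$-th point''. We say that its result $B^w$ is \emph{defined} if all models on the way, including the first and the last, are primitive. The model is \emph{full} if $B^w$ is defined for all $w$.

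\begin{lemma}\label{lem:tree}
A model is full if and only if no equivalent model has fewer points. In that case every equivalent model with the same number of points is obtained from it by moves.
\end{lemma}
\begin{proof}
If $B(x)=0$, then $B/\theta_x$ has $N-2$ points. This proves the ``if'' part. Now compare a full model with an equivalent one, and identify the generic fibres of their bundles.

Form the graph whose vertices are the points of the two lines $\PP^1$, other than the images of the node, and in which each $x\in C^\circ$ is an edge joining $\pi_0(x)$ to $\pi_1(x)$. As $q$ has infinite order, each component is a two-sided infinite path or a half-line starting at a branch point.

Let $\TT_x$ be the tree of homothety classes of lattices at $x$ (see \cite[Chapter II]{Ser}). By means of $B$, both $V_0$ and $V_1$ give vertices of $\TT_x$. Their distance is at most $\operatorname{ord}_x\det B$, with equality exactly when $B(x)\ne0$. If $s_ix\ne x$, the tree of $K_i$ at $\pi_i(x)$ is identified with both $\TT_x$ and $\TT_{s_ix}$. Thus one tree $\TT$ serves a whole component. If $s_ix=x$, the vertices of the tree of $K_i$ form a subset $\TT^\flat\subset\TT$, with distances doubled. This subset and its neighbours span the barycentric subdivision of the tree of $K_i$.

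On each component, a model therefore gives a sequence of vertices of $\TT$. On a half-line the sequence starts in $\TT^\flat$. It is constant near each infinite end, and these \emph{limit vertices} are common to the two models. Joining successive terms by geodesics gives a walk, each step of which is assigned to an edge of the graph. A move at $x\ne s_ix$ keeps the walk and reassigns the first or last step of $x$ to the adjacent edge. A move at $x=s_ix$ replaces the initial vertex by the other vertex of $\TT^\flat$ adjacent to the second vertex of the walk.

The walks of a full model do not backtrack, since bringing two cancelling steps to one edge would destroy primitivity. On a half-line, the vertex reached after two steps is not in $\TT^\flat$. Otherwise we could bring both steps to the first edge, and the move at the branch point would destroy primitivity. Hence each walk is a shortest one between its limit vertices, or from $\TT^\flat$ to its limit vertex.

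So the second model has at least as many points on every component. If the totals agree, it is primitive and has the same walks, except for the choice between two initial vertices and the assignment of steps to edges. Moves change these at will.

It remains to compare the lattices at the node. In local frames write $g_1B=\rho B'g_0$, with $g_i$ regular and non-zero there. Then $\rho$, and hence $\det g_1/\det g_0$, has the same finite non-zero value at $z=0$ and $z=\infty$. So $\det g_i\sim\text{const}\cdot(z+k_i/z)^{-r}$ with a common $r$, and $(k_0/k_1)^r=1$. Thus $r=0$ and the lattices agree.
\end{proof}

\subsection{Heun models}
A quotient line bundle $V_0\to\OO(r)$ gives a \emph{column} $c$ of $B$, of \emph{index} $\iota=2r-\deg V_0$. View $c$ as a map $V_1^\vee\to\pi_{1*}(\LL\otimes\pi_0^*\OO(r))$. Its determinant is a form $F_c$ on $\PP^1$. Since $\deg\pi_{1*}\NN=\deg\NN-2$ for a line bundle $\NN$, we have
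\begin{equation}\label{eq:degF}
c\wedge c^{(1)}=d_1F_c,\qquad \deg F_c=N/2-2+\iota .
\end{equation}
The column is \emph{cyclic} if $F_c\neq0$, that is, if its entries are linearly independent over $K_1$. When $V_0=\OO\oplus\OO(r)$ with $r\geq0$, the first column is the one given by the projection to $\OO$.

A \emph{Heun model} (of type $0$) is a model with $N=8$ and $V_0=\OO\oplus\OO(2)$ whose first column is cyclic. Heun models of type $1$ are defined by exchanging the two indices. The reflection exchanges the two types.

\begin{lemma}\label{lem:heun}
Fix $\LL$ and the divisor of $\det B$. The Heun models with these data are the models
\begin{equation}\label{eq:heun}
V_1=(\pi_{1*}\LL)^\vee,\qquad B=\bigl(c,\ c'_0-\tfrac12E\,d_0c\bigr),\qquad E\in\C,
\end{equation}
where $c$ is the tautological section and $c_0'$ is fixed. Different $E$ give non-isomorphic models. If $\LL=(2,m)$ and $\det B=U_v$, then Eq.~(\ref{eq:scalar}) is Eq.~(\ref{eq:RvD}).
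\end{lemma}
\begin{proof}
By Eq.~(\ref{eq:degF}), $F_c$ is a non-zero constant. So $c$ identifies $V_1^\vee$ with $\pi_{1*}\LL$ and is nowhere zero. The sheaf map $c'\mapsto c\wedge c'$ is then surjective with kernel $\pi_0^*\OO(2)c$, and $H^1(\pi_0^*\OO(2))=0$. Hence a column $c'$ with prescribed determinant exists and is unique modulo $\Theta_2(k_0^2)c$. Automorphisms of $V_0$ remove exactly the invariant part of $\Theta_2(k_0^2)$, and $\C d_0$ remains.

Let $\LL=(2,m)$ and normalize $F_c=1$. Pairing $c$ and $c'$ with $G\in\Theta_1(m)=H^0(V_1^\vee)$ gives $G$ and some $A\in\Theta_3(k_0^2m)$. Therefore $a=U_v/d_1$ and
\begin{equation}\label{eq:b}
b=A/G-aG^{(1)}/G.
\end{equation}
Divide Eq.~(\ref{eq:scalar}) by $d_0$. The outer coefficients become $\Psi$ and $\Psi^{(0)}$. The middle one is regular at the zeros of $GG^{(0)}$ by Eq.~(\ref{eq:scalar}). By Eq.~(\ref{eq:b}), its sum with $\Phi+\Phi^{(0)}$ is $(AG^{(0)}-A^{(0)}G)/(d_0GG^{(0)})$, whose numerator is divisible by $d_0$. So the middle coefficient is $W$ plus a constant, and the term $-\frac12Ed_0c$ contributes $-E$ to it.
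\end{proof}

A move of type $1$ turns a Heun model into a Heun model and changes the parity of $\deg\LL$. So an equation reduces to a Ruijsenaars-van Diejen equation exactly when its matrix is equivalent to a Heun model of type $0$ or $1$.

\section{On the models attached to the initial-value space}\label{sec:fam}

\subsection{The family of models}\label{sec:family}
Take $V_0=V_1=\OO\oplus\OO(1)$ and $\LL=(2,\ell)$. Locally on $\PP^1\times\PP^1$, choose representatives $F,G$, and $\tilde G\in\Theta_1(\ell)$ with $G\tilde G^{(1)}-\tilde GG^{(1)}=d_1$. This is possible because $\ell/k\notin p^\Z$. Set $c={}^t(G,\tilde GF)$, so that $F_c=F$. Consider the map of eight-dimensional spaces
\[
\mu:\bigl(\Theta_2(k_0\ell)\oplus\Theta_3(k_0k_1\ell)\bigr)/\Theta_1(k_0)c\longrightarrow\Theta_4(k_0k_1\ell^2),\qquad c'={}^t(A,A')\longmapsto c\wedge c'.
\]
Let $X'$ be the scheme of triples $(F,G,[c':\varepsilon])$ with
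\begin{equation}\label{eq:X'}
c\wedge c'=\varepsilon U .
\end{equation}
The automorphisms of $\OO\oplus\OO(1)$ are triangular, and any cyclic first column can be written as ${}^t(G,\tilde GF+GF')$ with $F,F'\in\Theta_1(k)$. It follows that the points of $X'$ with $\varepsilon\ne0$ correspond bijectively to the models with these bundles, with points $u_1,\dots,u_8$, and with cyclic first column.

Off $D_0$ the column $c$ has no zero, so $\mu$ is invertible. Taking $\varepsilon=1$ and using Eq.~(\ref{eq:b}), we see that Eq.~(\ref{eq:scalar}) is the Lax equation, with $d_0\overline F=GA^{(0)}-AG^{(0)}$.

At the point of $D_0$ given by $x\in C^\circ$, the column $c/\theta_x$ has no zero. The kernel of $\mu$ is spanned by $\eta c$, where $\eta$ is a section of $\pi_0^*\OO(1)$ with a simple pole at $x$ and no other. At the node we have $F=G=1$, and we may take $\tilde G$ proportional to $z+\ell/z$. There $A'=\tilde GA$ forces the coefficients of $z^{\pm2}$ in $A$ to vanish, as $k\ne\ell$. So the kernel is spanned by $zc$. In both cases the image of $\mu$ consists of the sections vanishing at the given point of $C$.

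Moreover $\det\mu$ vanishes simply along $D_0$. Indeed, a variation $\dot F$ sends the kernel vector to $-\tilde G\dot FA$, which in general is non-zero at $x$. Thus Eq.~(\ref{eq:X'}) reduces locally to one equation $\varphi\tau=\varepsilon U'$ for $[\tau:\varepsilon]\in\PP^1$, where $\varphi=0$ defines $D_0$ and $U'$ cuts out the divisor $\sum u_j$ on it. So $X'$ is the blow-up of the ideal $(\varphi,U')$. It has a singularity $A_{r-1}$ where $r\geq 2$ of the $u_j$ coincide, and it is smooth elsewhere. The surface $X$ is its minimal resolution, the contracted curves have classes $E_i-E_j$, and $D$ is given by $\varepsilon=0$.

Each $P\in X$ now has a matrix $B_P=(c,c')$. Locally it depends algebraically on $P$ and holomorphically on the parameters, because the ideal $(\varphi,U')$ becomes invertible on the whole family of surfaces $X$. For $P\notin D$ it is a model, and it extends Eq.~(\ref{eq:Lax}).

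\subsection{The jumping divisors}
Eq.~(\ref{eq:move}) makes sense in families, and also for $\varepsilon=0$ if we keep $u_1,\dots,u_8$ as marked points. For $P\in D$ we require primitivity only on $C^\circ$. Let $\UU_w\subset X$ be the Zariski open set on which $B_P^w$ is defined.

Call $w$ \emph{$i$-odd} if it has an odd number of moves of type $i$. Then the bundle $V_i^w$ of $B_P^w$ has even degree, and we twist it to degree $-2$. The determinant of its cohomology defines a closed subscheme $J_i(w)\subset\UU_w$, given locally by one equation. It is supported where $V_i^w$ is a twist of $\OO\oplus\OO(2r)$ with $r\ge1$, and its multiplicity at such a point is at least $r$.

We follow the points by classes. Set $H^{(1)}=H_1$ and $H^{(0)}=H_1-D$, so that $H^{(i)}|_D=\pi_i^*\OO(1)$. The $j$-th point starts with the class $Y_j=E_j$, and a move of type $i$ replaces $Y_j$ by $H^{(i)}-Y_j$. Its position is always $Y_j|_D$. Let $S_i$ be the sum of $Y-\frac12H^{(i)}$ over the moves of type $i$ in $w$, where $Y$ is the class of the moved point before the move. Set
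\[
e_0(w)=\tfrac12H^{(0)}+S_0,\qquad e_1(w)=H_2-\tfrac12H^{(1)}-S_1 .
\]
A move and its inverse make opposite contributions. Taking $Y_j$ from $E_j$ to $E_j+\nu_jD$ contributes $\nu_j\omega_j+\frac12\nu_j^2D$ to $S_0$, and $-\nu_j\omega_j-\frac12\nu_j(\nu_j+1)D$ to $S_1$. Hence, if $w$ ends with $Y_j=E_j+\nu_jD$ for all $j$ and $\sum\nu_j$ is odd, then $w$ is both $0$-odd and $1$-odd, and
\begin{equation}\label{eq:ew}
e_0(w)=e(\nu),\qquad e_1(w)=e\bigl(\nu+(\tfrac12,\dots,\tfrac12)\bigr).
\end{equation}
Every $i$-odd word can be completed to one of this kind by moves of type $1-i$. So the classes $e_i(w)$ with $w$ $i$-odd are exactly the $e(n)$, $n\in\Lambda$.

\begin{lemma}\label{lem:bdry}
We have $D\subset\UU_w$ for every word $w$. If $w$ is $i$-odd, then $J_i(w)$ restricts to $D$ as the reduced point $e_i(w)|_D$.
\end{lemma}
\begin{proof}
Let $P\in D$ correspond to $x\in C^\circ$. By the description of $\ker\mu$, we have $B_P=b_0\otimes b_1$ with $b_0=(\theta_x,\theta_x\eta)$ and $b_1=c/\theta_x$. Here $b_i$ is a section of $\pi_i^*V_i\otimes\NN_i$, with $\NN_0=\OO(x)$ and $\NN_1=\LL(-x)$. The entries of $b_i$ are independent over $K_i$. So $b_i$ is an injective map $V_i^\vee\to\pi_{i*}\NN_i$, and it is an isomorphism because the degrees agree. In particular $b_i$ is nowhere zero.

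A move of type $i$ at $x'$ replaces $\NN_i$ by $\NN_i(s_ix')$ and raises both degrees by one. Thus the description persists under all moves, and $P\in\UU_w$.

If $w$ is $i$-odd, twist $\NN_i$ to degree zero. It becomes $x-e_0(w)|_D$ for $i=0$, and $e_1(w)|_D-x$ for $i=1$. As a function of $x$, the determinant of its cohomology has a single simple zero, at $e_i(w)|_D$.

At the node, $B_P=(1,z)\otimes{}^t(1,\tilde G)$. The same description holds on the normalization $\PP^1$ of $C$, with $\NN_0=\NN_1=\OO$. If $w$ is $i$-odd, $\NN_i$ is twisted to $\OO(-1)$, which has no cohomology. So the node is not on $J_i(w)$.
\end{proof}

We shall vary $(\ell,u_1,\dots,u_8)$ over a small disc centred at the given values, keeping $p,q,k$ fixed. If a class has exactly one effective divisor on all but countably many fibres, a generator of the direct image of its line bundle fits these into a divisor on the total space which contains no fibre. We call its central fibre the \emph{limit}.

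Call the disc \emph{generic} if the restriction map $\operatorname{Pic}X\to\operatorname{Pic}D$ is injective on all but countably many fibres. Such discs exist, because only multiples of $D$ in $D^\perp$ have a constant restriction. By Lemma \ref{lem:pic}, every $e(n)$ is an exceptional curve on the general fibres.

\begin{prop}\label{prop:jump}
Let $w$ be $i$-odd, and let $Z_w$ be the limit of the curves of class $e_i(w)$ over a generic disc. Then $J_i(w)=Z_w|_{\UU_w}$. The divisor $Z_w$ is the sum of one exceptional curve and of $(-2)$-curves.
\end{prop}
\begin{proof}
On a general fibre the eight points never collide, so $\UU_w$ is the whole fibre. By Lemma \ref{lem:bdry} and injectivity, $J_i(w)$ has class $e_i(w)$ there, and so it is the exceptional curve. By the same lemma $J_i(w)$ contains no fibre. This proves the first statement.

For the second we use elementary modifications \cite[\S7]{BR}. Suppose that a $(-2)$-curve $\alpha$ in the central fibre of a smooth family of surfaces over a disc does not extend to the nearby fibres. Then there is another smooth family with the same central fibre, isomorphic to the first outside $\alpha$, in which a class that specialized to $e$ specializes to $e+(e\cdot\alpha)\alpha$.

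Apply this as long as the limit has negative intersection with some $(-2)$-curve $\alpha$. Each time, the limit loses a positive multiple of $\alpha$ and stays effective. So the process stops, and by Lemma \ref{lem:pic} (iii) it stops at an exceptional curve.
\end{proof}

\section{Reduction to the Ruijsenaars-van Diejen equation}\label{sec:proof}

\subsection{The set $\Sigma$}
\begin{prop}\label{prop:Sigma}
For $P\in X\setminus D$, the model $B_P$ is full if and only if $P\notin\Sigma$.
\end{prop}
\begin{proof}
Let $R$ be an effective divisor disjoint from $D$ whose class is an even root $\alpha$. Choose a word after which $Y_i-Y_j=\alpha$. By moving a third point, we arrange that it has an even number of moves of type $0$. Extend it to $w$ and $w'$ by a move of type $0$ at the $i$-th and the $j$-th point respectively. Then $e_0(w)-e_0(w')=\alpha$.

On $X$ these two points coincide, so $\UU_w=\UU_{w'}$ and $J_0(w)=J_0(w')$. By Proposition \ref{prop:jump}, $Z_w-Z_{w'}$ is supported on $X\setminus\UU_w$, which is disjoint from $D$. Its class is $\alpha$, so it equals $R$ by Lemma \ref{lem:pic} (i). Hence $B_P$ is not full at any point of $R$.

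Conversely, suppose that $B_P$ is not full. If $B_P(x)=0$ for some $x$, the differential of Eq.~(\ref{eq:X'}) takes values in the sections vanishing at $x$. Then $P$ lies over a singular point of $X'$, and so on a curve $E_i-E_j$, which is contained in $\Sigma$.

Otherwise take a shortest word $w$ with $P\notin\UU_w$. We write its last move as Eq.~(\ref{eq:move}); type $1$ is treated in the same way. The new matrix can vanish only at $x'=s_0x$, and its determinant then has a double zero there. So the moved point has met another one, and the difference $\alpha$ of their classes is an even root with trivial restriction. Choose a disc on which the restriction of $\alpha$ stays trivial, and such that the kernel of the restriction is $\Z\alpha$ on all but countably many fibres.

Work near $P$ in the total space, and put $\tilde c=c/\theta_x$. Then $\tilde c\wedge c'$ vanishes at $x'$. At $P$ we have $\tilde c(x')=0$, and so $c'(x')\neq0$ by primitivity before the move. Hence $\tilde c(x')=\tau c'(x')$ for a holomorphic function $\tau$ with $\tau(P)=0$.

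The surface $\tau=0$ lies outside $\UU_w$. By Lemma \ref{lem:bdry} it has no component in a fibre, and it meets the nearby fibres in pieces of $(-2)$-curves. On the general fibres these have class $\pm\alpha$, and an ample class fixes the sign. Their limit is an effective divisor through $P$ of class $\pm\alpha$. By Lemma \ref{lem:pic} (i), $P\in\Sigma$.
\end{proof}

\subsection{The case $P\notin\Sigma$}
We write the arguments for type $0$. Those for type $1$ are obtained by exchanging rows and columns.

Let $w$ be $0$-odd. Let $J^\circ\subset J_0(w)$ be the Zariski open subset where $V_0^w$ is a twist of $\OO\oplus\OO(2)$ and the first column of $B^w$ is cyclic. Lemma \ref{lem:heun} gives a regular function $E$ on $J^\circ\setminus D$. Since moves can be undone, points with the same value of $E$ have the same image in $X'$.

At the point $J_0(w)\cap D$ we have $\NN_0=\OO$ in the proof of Lemma \ref{lem:bdry}. So $V_0^w=\OO\oplus\OO(2)$ and $B^w=(b_1,d_0b_1)$ there. This point therefore belongs to $J^\circ$. Near it, the second column is $\varepsilon(c_0'-\frac12Ed_0c)$, so $E$ has a pole.

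\subsubsection{Necessity}
Suppose that $B_P$ is equivalent to a Heun model. By Proposition \ref{prop:Sigma} and Lemma \ref{lem:tree}, this model is $B_P^w$ for some word $w$, necessarily $0$-odd. Thus $P\in J^\circ$.

Consider a component of $J^\circ$ through $P$ and the component which meets $D$. Neither is contracted in $X'$, since the contracted curves lie in $\Sigma$. So $E$ is non-constant on each and takes all but finitely many values on each. Their images in $X'$ have infinitely many common points, and the two components coincide. By Proposition \ref{prop:jump}, $P$ lies on an exceptional curve.

\subsubsection{Sufficiency}
Let $P$ lie on an exceptional curve $\Gamma$ of class $e_0(w)$. Then $Z_w=\Gamma$, and $P\in\UU_w$ because $B_P$ is full. So $J_0(w)=\Gamma\cap\UU_w$ is smooth, and $V_0^w$ is a twist of $\OO\oplus\OO(2)$ at all its points. The set $J_0(w)\setminus J^\circ$ is finite. We have to show that it does not contain $P$.

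Suppose that the first column of $B_P^w$ is not cyclic. With respect to a line subbundle of $V_1^w$ we then have
\[
B_P^w=\begin{pmatrix}\beta_1&\gamma\\0&\beta_2\end{pmatrix}.
\]
A move of type $1$ at a zero of $\beta_2$ transfers that point to $\beta_1$, and it changes neither $V_0^w$ nor $e_0(w)$. By extending $w$, we may thus assume that $\beta_2$ has no zero. Comparison of degrees shows that $V_1^w$ is a twist of $\OO(6)\oplus\OO$, and that $\gamma$ lies in a space of dimension $12$. Isomorphisms change $\gamma$ only by a constant factor and by $\beta_1H^0(\OO(2))+\beta_2H^0(\OO(6))$. So the isomorphism classes have dimension at most $1+3+7=11$, and small changes of $\gamma$ give infinitely many non-isomorphic models.

Undo $w$ on these models. Primitivity, the splitting type $\OO\oplus\OO(1)$ and cyclicity are open conditions. By \S\ref{sec:family}, we obtain models $B_{P'}$ for infinitely many points $P'$. All of them lie in $J_0(w)\setminus J^\circ$, a contradiction. Hence $B_P^w$ is a Heun model.

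\subsubsection{The parameters}
The function $E$ is rational on $\Gamma$, generically injective, and has a pole at $\Gamma\cap D$. So it is an isomorphism $\Gamma\setminus D\to\C$.

Choose $w$ as in Eq.~(\ref{eq:ew}), and set $\sigma=\sum\nu_j$. The points of $B^w$ are $q^{\nu_j}u_j$. Normalize $\deg V_i^w=2$ and $\deg V^w_{1-i}=0$. By the proof of Lemma \ref{lem:bdry}, the line bundle $\NN_0\otimes\NN_1$ of $B^w$ is then the restriction of
\[
e_1(w)-e_0(w)+H^{(1-i)}=H_2+\bigl(\tfrac12(\sigma+1)-i\bigr)D .
\]
For $i=0$ and $n=\nu$, this is Eq.~(\ref{eq:vm}). For $i=1$ and $n=\nu+(\frac12,\dots,\frac12)$, the reflection gives the points $k/(q^{n_j}u_j)$ and the line bundle $(2,k^2\ell^{-1}q^{-(\sigma+1)/2})$. One move of type $1$ at each point turns these into $q^{n_j}u_j$ and $(2,\ell q^{(\sigma+5)/2})$, which is again Eq.~(\ref{eq:vm}). This proves Theorem \ref{thm:main} (ii), and (i) for $P\notin\Sigma$.

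\subsection{The case $P\in\Sigma$}
By Proposition \ref{prop:Sigma} and Lemma \ref{lem:tree}, the following statement completes the proof of Theorem \ref{thm:main}.

\begin{prop}
A model with $N\le6$ points is equivalent to a Heun model of type $0$ or $1$.
\end{prop}
\begin{proof}
We may assume that $N$ is minimal, so that the model is full.

\emph{Step 1: adding points.} Suppose that $V_0=\OO\oplus\OO(r)$ with $r\ge0$, that the first column $c$ is cyclic, and that $F_c$ is non-zero at the node. By Eq.~(\ref{eq:degF}), $(N,r,\deg F_c)$ is $(6,1,0)$, $(6,0,1)$ or $(4,0,0)$. Let $\kappa$ be an $s_0$-invariant form of degree $2-r$, equal to $F_cF_c^{(0)}$ in the second case and general otherwise. The quotient of $V_1$ by $(\pi_{1*}\LL)^\vee$ is killed by $F_c$. So $(c,\kappa c')$ is a Heun model with the bundles $\OO\oplus\OO(2)$, $(\pi_{1*}\LL)^\vee$ and $\LL$.

If all columns are cyclic, then $N>0$ by Eq.~(\ref{eq:degF}). After at most one move $\deg V_0$ is odd, and this construction applies.

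\emph{Step 2: triangular models.} Now suppose that there is a non-cyclic column, and let $\iota$ be its index. Then $B$ is triangular, with diagonal entries $\beta_1,\beta_2$. Set $\beta=\beta_1/\beta_2$. Call a component of the graph in Lemma \ref{lem:tree} \emph{neutral} if the part of $\operatorname{div}\beta$ on it is a sum of pull-backs by $\pi_0$ and $\pi_1$. In this step we assume that some component is not neutral.

The non-cyclic column defines an end of each tree $\TT$. Let the height be the function on vertices which drops by one with each step towards this end. Across an edge $x$, the heights of $V_0$ and $V_1$ differ by $\operatorname{ord}_x\beta$. Modifying $V_0$ by one step changes $\iota$ by $-1$ or $+1$, according as the step is towards the end or away from it.

A two-sided path is neutral exactly when its limit vertices have equal heights, and its walk then has even length. If it is not neutral, pushing all steps far to one side or the other makes $\iota$ tend to $+\infty$ or $-\infty$. A half-line is neutral exactly when its walk has even length. If the length is one, the two possible initial vertices lie above and below the limit vertex, and $\iota$ is again unbounded in both directions.

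Since $N\le6$ is even, the only other possibility is that there are two half-lines with walks of length three. Then $\operatorname{div}\beta\equiv x+x'$ modulo pull-backs, with $x$ and $x'$ on different components. This gives $xx'\in kp^\Z q^\Z$, which puts them on the same component. So this possibility does not occur, and moves give $\iota$ every integer value.

If the non-cyclic column is unique, take $\iota=1$. Then $\deg V_0$ is odd. The first column has negative index, so it is cyclic and Step 1 applies.

If it is not unique, take $\iota=0$ and replace $B$ by the equivalent model $\operatorname{diag}(\beta_1,\beta_2)$, with $V_0=\OO\oplus\OO$. The column $c={}^t(\beta_1,\beta_2)$ is cyclic, as $\beta\notin K_1$. Step 1 applies unless $p=0$, $N=6$ and $F_c$ vanishes at the node. By expanding $\beta/\beta^{(1)}$ at $z=0$, the last condition becomes
\[
\sum_x(\operatorname{ord}_x\beta)(1/x-x/k)=0.
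\]
Take two zeros $x,x'$ of the same $\beta_j$. By minimality $xx'\ne k$. Moves replace them by $q^rx,q^{-r}x'$ and keep $\iota$. They change the sum by $\pm(1-xx'/k)\{(q^{-r}-1)/x+(q^r-1)/x'\}$, which is non-zero for suitable $r$. Then Step 1 applies.

\emph{Step 3: unipotent models.} Suppose that all components are neutral. In rational frames regular at the node, $\operatorname{div}\beta$ is the sum of the pull-backs of two divisors. Both have degree zero, because $q$ has infinite order. So $\beta\in K_0^*K_1^*$, and $B$ is equivalent to $\left(\begin{smallmatrix}1&\gamma\\0&1\end{smallmatrix}\right)$ with $\gamma\in K$ regular at the node. We may rescale $\gamma$ and change it by $K_0+K_1$.

We use the following criterion. Suppose that $\gamma^{(1)}=-\gamma\ne0$. Let $\kappa$ be an invariant rational section of $\pi_0^*\OO(2)$ such that $\kappa d_1/\gamma$ is holomorphic, and non-zero at the node. Then
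\begin{equation}\label{eq:uni}
\begin{pmatrix}1&0\\ d_1&\kappa d_1/\gamma\end{pmatrix},\qquad V_0=V_1=\OO\oplus\OO(2),\quad\LL=\OO,
\end{equation}
is an equivalent Heun model.

By subtracting elements of $K_0$ and $K_1$, we transport the poles of $\gamma$ along the graph until each component has at most one. On a two-sided path, a pole of order $r$ gives a walk of length $2r$. On a half-line we bring the pole to the fixed point and make its order $r$ odd. The shortest walk then has length $r+1$: multiplying a row or column by an invariant function of order $r\pm1$ gives two primitive models with this multiplicity, which the move exchanges.

These lengths add up to $N\le6$. So at most one half-line has $r>1$, and by symmetry we assume that its fixed point belongs to $s_1$. We move simple poles away from the fixed points. Then
\[
\gamma\equiv\tfrac12(\gamma-\gamma^{(1)})=d_1F/Q
\]
with $s_1$-invariant forms $F,Q$, where $\deg Q=N/2$ and $\deg F=\deg Q-2$. If this function is zero, we start instead with a general $\gamma\in K_0$ having two poles, and obtain $\deg Q=2$. If $\deg Q=2$, a general form $\kappa$ satisfies the criterion. If $\deg Q=3$, then $\kappa=FF^{(0)}$ does, unless $p=0$ and $\gamma-\gamma^{(1)}=O(z^2)$ at $z=0$.

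In that case, suppose that $\gamma$ has a pole $x$ which is not a fixed point. Let $\gamma_x$ be its polar part, which has order at most three. Let $\lambda$ and $\lambda'$ be the coefficients of $z$ at $0$ and of $1/z$ at $\infty$ in $\gamma_x$. If both vanished, we would have $\gamma_x'=\text{const}\cdot z/(z-x)^4$. Then $x$ would be the only pole and $\gamma(0)\ne\gamma(\infty)$, which is false. Replacing $\gamma_x(z)$ by $\gamma_x(q^rz)$ changes $\gamma$ by an element of $K_0+K_1$. It changes the coefficient of $z$ in $\gamma-\gamma^{(1)}$ by $(q^r-1)\lambda-(q^{-r}-1)\lambda'/k$. For suitable $r$ this is non-zero, and the criterion applies.

\emph{Step 4: the last case.} There remains $p=0$ and $\gamma=d_1/Q$ with a single pole, of order five, at a fixed point. Exchange the roles of $s_0$ and $s_1$. Choose a coordinate $z=\text{const}\cdot e^t$ in which the pole is $t=0$, $s_0t=-t$ and $s_1t=\delta-t$, with $e^\delta=q^{\pm1}$. Then $\gamma$ is a multiple of $\cosh(t/2)/\sinh^5(t/2)$. For $\xi\in\C$ set
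\begin{gather*}
F=\prod_{j=-1,1,3}\bigl(\xi-\cosh(t-j\delta/2)\bigr),\qquad
\phi_0=\frac{\sinh(\delta/2-t)}{\sinh^5((\delta-t)/2)},\\
\phi=\phi_0F,\qquad \tilde\gamma=\phi/\sinh^5(t/2).
\end{gather*}
The function $\tilde\gamma\in K$ is anti-invariant under $s_1$ and vanishes at the node. Its residues at $t=0,\delta$ are equal, hence zero. Modulo $K_0+K_1$ it is therefore determined by the coefficients of $t^{-5}$ and $t^{-3}$ at $t=0$. So it is congruent to a non-zero multiple of $\gamma$ if $\phi(0)\ne0$ and $\phi''(0)=\phi(0)/4$.

Put $a=\cosh(\delta/2)$ and $a_3=\cosh(3\delta/2)$. Then $\phi(0)=\phi_0(0)(\xi-a)^2(\xi-a_3)$, and $(\phi''(0)-\phi(0)/4)/\phi_0(0)$ is the polynomial
\[
\chi(\xi)=(\xi-a)^2\Bigl\{\frac{5\coth^2(\delta/2)-1}{2}(\xi-a_3)+8a^3\Bigr\}+2(1-a\xi)(\xi-a_3).
\]
We have $\chi(a)=8a(a^2-1)^2$ and $\chi(a_3)=8a^3(a_3-a)^2$. If the cubic term of $\chi$ vanishes, the coefficient of $\xi^2$ is $2a(4a^2-1)$. These three numbers are non-zero, since $q$ is not a root of unity. Hence $\chi$ has a root $\xi\ne a,a_3$. For this root take
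\[
\kappa=\frac{(\xi-\cosh(t+3\delta/2))F}{\sinh^4(t/2)} .
\]
Then $\kappa d_1/\tilde\gamma$ is a multiple of $(\xi-\cosh(t+3\delta/2))\sinh(t/2)\sinh^5((\delta-t)/2)$, and Eq.~(\ref{eq:uni}) for $\tilde\gamma$ is the required Heun model.
\end{proof}

\subsection{Gauge transformations without symmetry}
\begin{prop}\label{prop:nonsym}
Assume that $u_j^2\notin kp^\Z q^\Z$ for all $j$. Let $P\in X\setminus D$, let $B'$ be a Heun model of either type, and set $M=B_P^{-1}B_P^{(1)}$ and $M'=B'^{-1}B'^{(1)}$. If
\[
M'(z)=\rho(z)\,g(z)^{-1}M(z)\,g(z/q)
\]
for some $\rho\in K^*$ and $g\in GL_2(K)$, then $P$ lies on an exceptional curve or on $\Sigma$.
\end{prop}
\begin{proof}
Let $P\notin\Sigma$. Since $M^{(1)}=M^{-1}$, and likewise for $M'$, the matrix $g^{(0)}$ satisfies a relation of the same form as $g$. So $h=g^{(0)}g^{-1}$ satisfies $h(z)M(z)=\rho'(z)M(z)h(z/q)$ with $\rho'\in K^*$.

The matrix $h$ preserves the lattice of $\pi_0^*V_0$ at almost all points. Hence on each $q$-orbit it fixes the two limit vertices and the geodesic between them. Since $B_P$ is full and has no points on half-lines, $h$ preserves the lattice class at every point of $C^\circ$. For $p=0$ we have $M=1$ at $z=0,\infty$ in frames regular at the node. Scale $h$ to be regular and non-zero at one of these points. Then $\rho'=1$ there, and determinants give $q^{\operatorname{ord}\det h}=1$. So $h$ is invertible there too.

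Thus $h$ is an automorphism of the ruled surface of $\pi_0^*(\OO\oplus\OO(1))$, and it fixes the unique negative section, which corresponds to $y(z)$. It then also fixes the sections which correspond to $y(z/q)$ and $y(qz)$. The three sections are distinct if $b\ne b^{(0)}$ in Eq.~(\ref{eq:scalar}). The points $\pm k^{1/2}$ lie on different components of the graph, so $FF^{(0)}\ne0$ at one of them. There $b$ has a pole, as $U\ne0$, while $b^{(0)}$ has none.

Hence $h$ is scalar, and $g\in K^*GL_2(K_0)$. After rescaling $g$ into $GL_2(K_0)$, the hypothesis says that $B'(B_Pg)^{-1}\in K^*GL_2(K_1)$. So $B_P$ is equivalent to $B'$, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
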